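# Gas of dimers and self-bound liquid in a one-dimensional mixture: rigorous results for any number of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equal-mass one-dimensional Bose-Bose mixture with contact interactions, attractive between the species and repulsive within them. We prove that beyond a finite ratio of repulsion to attraction no number of dimers can bind, and the balanced mixture is a gas. For $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}$ we also prove that a single bound cluster of dimers, of any size, implies a self-bound liquid in the thermodynamic limit. Above the collapse point this mixture therefore passes from liquid to gas exactly once, with no intermediate gas of tetramers or larger clusters. Explicit trial functions place the transition at $g_{\sigma\sigma}>2|g_{\uparrow\downarrow}|$.

## I. Introduction

Quantum fluctuations can bind a bosonic mixture into a liquid [1]. In one dimension the weak-coupling theory predicts such a liquid just on the stable side of the collapse line $g_{\uparrow\uparrow}g_{\downarrow\downarrow}=g_{\uparrow\downarrow}^2$ [2]. At infinite intraspecies repulsion the mixture maps [3] onto the Gaudin-Yang model [4], whose ground state is a gas of dimers. In between there is no small parameter and no known exact solution.

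Pricoupenko and Petrov [5] solved the four-body problem in this region numerically. They located the curve on which the dimer-dimer interaction changes sign and predicted, by mean-field arguments, a dilute liquid next to it. Diffusion Monte Carlo calculations then confirmed the required three-dimer repulsion [6] and placed the gas-liquid transition of the symmetric mixture at $|g_{\uparrow\downarrow}|/g_{\sigma\sigma}=0.47(2)$ [7]. Lattice, effective-theory, and matrix-product-state studies have followed [8]. To our knowledge, the many-body conclusions in this region are all numerical or approximate. They do not follow from the four-body solution: dimers which repel in pairs might bind in larger groups, and dimers which attract might form a gas of tetramers.

In this paper we prove that at sufficiently large but finite repulsion no group of dimers binds, whatever its size. For the symmetric mixture we further prove that everywhere between the collapse point and the gas of dimers the ground state is a liquid. The closest precedent for the second result is the argument of Law and Feldman [9] excluding molecular gases of structureless particles in one dimension. Our dimers are deformable and penetrable, and we need a different construction.

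Section II fixes the notation. In Sec. III we derive an energy inequality for impenetrable atoms, and in Sec. IV we extend it to finite repulsion. Section V bounds the zero crossing analytically, and Sec. VI treats the liquid. In Sec. VII we discuss the limits of these results and the effect of an excess atom.

## II. Many-body energy functional

We set $\hbar=m=1$, choose the unit of length such that $g_{\uparrow\downarrow}=-2$, and write $\gamma_\sigma=g_{\sigma\sigma}/|g_{\uparrow\downarrow}|\ge0$. For $N$ atoms $\uparrow$ at $X=(x_i)$ and $M$ atoms $\downarrow$ at $Y=(y_j)$,

$$H=-\tfrac12\nabla^2+2\gamma_\uparrow\sum_{i<k}\delta(x_i-x_k)+2\gamma_\downarrow\sum_{j<l}\delta(y_j-y_l)-2\sum_{i,j}\delta(x_i-y_j).\tag{1}$$

The dimer has energy $-1$ and wave function $\phi(r)=e^{-|r|}$, with $\|\phi\|=\|\phi'\|=1$. Let $E(N,M)$ be the bottom of the spectrum in free space. The binding energy of $N$ dimers and its thermodynamic limit are

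$$B_N=-N-E(N,N)\ge0,\qquad \beta=\lim_{N\to\infty}B_N/N=\sup_N B_N/N.\tag{2}$$

The limit exists because clusters can be placed far apart, which gives $B_{N+N'}\ge B_N+B_{N'}$.

We work with the quadratic form

$$Q[\Psi]=\langle\Psi|H+\tfrac12(N+M)|\Psi\rangle=Q_0+\gamma_\uparrow C_\uparrow+\gamma_\downarrow C_\downarrow,\tag{3}$$

where $C_\uparrow=\langle\sum_{i\ne k}\delta(x_i-x_k)\rangle$ and $C_\downarrow$ is its analog. The equality $B_N=0$ means that $Q\ge0$ for $M=N$.

Define $\rho_\uparrow(X)=\int|\Psi|^2dY$, $t_i(X)=\int|\partial_{x_i}\Psi|^2dY$, and

$$K_\uparrow=\sum_i\int\left[(\partial_{x_i}\sqrt{\rho_\uparrow})^2+(t_i-2\rho_\uparrow)_+\right]dX,\tag{4}$$

where $(\cdot)_+$ is the positive part. We put $K=K_\uparrow+K_\downarrow$ and $C=C_\uparrow+C_\downarrow$.

By the Cauchy-Schwarz inequality the integrand in Eq. (4) is at most $2t_i$. It is nondecreasing in $t_i$, and it is convex and homogeneous of degree one in $(\rho_\uparrow,\partial_{x_i}\rho_\uparrow,t_i)$. It is therefore subadditive under incoherent sums and integrals of states.

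We also need the standard localization formula [10]. For angles $\vartheta_\alpha(X,Y)$ and a subset $S$ of their indices, let $\Psi_S=\Psi\prod_{\alpha\in S}\sin\vartheta_\alpha\prod_{\alpha\notin S}\cos\vartheta_\alpha$. Then $\sum_S|\Psi_S|^2=|\Psi|^2$, and for the derivative with respect to any coordinate

$$\sum_S|\partial\Psi_S|^2=|\partial\Psi|^2+|\Psi|^2\sum_\alpha(\partial\vartheta_\alpha)^2.\tag{5}$$

Below, $\|\cdot\|_{H^s}$ is the Sobolev norm with Fourier weight $(1+k^2)^s$. The symbol $\lesssim$ hides a numerical constant independent of $N$, $M$, and $\Psi$.

## III. Impenetrable limit

In this section we prove that there is a constant $0<c_0\le1/4$ such that, for all $N$ and $M$,

$$Q_0[\Psi]\ge c_0K[\Psi]\tag{6}$$

whenever $\Psi$ vanishes at the contacts of identical atoms. This resembles the Hoffmann-Ostenhof inequality [11], except that the full binding energy of the dimers has been subtracted. We first write $Q_0$ as a sum of squares, then show that the pair amplitude varies slowly, and finally relate it to $\rho_\uparrow$.

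Girardeau's mapping [3] makes $\Psi$ antisymmetric within each species and leaves both sides of Eq. (6) unchanged. We may take the antisymmetric function smooth and rapidly decaying, since $Q_0$ is continuous and $K$ is lower semicontinuous in $H^1$.

Let $a(x)$ and $b(x)$ be the Fermi fields of the two species, chosen to commute with each other. Introduce the Fock-space-valued functions $u(x)=a(x)\Psi$, $\tilde u(x)=b(x)\Psi$, and $F(x)=a(x)b(x)\Psi$. With norms that include integration over $x$,

$$Q_0=\tfrac12\|u\|_{H^1}^2+\tfrac12\|\tilde u\|_{H^1}^2-2\|F\|^2.$$

For real $g$ define the Hermitian operator

$$\Gamma_g(x)=\int g(y-x)[b(y)+b^\dagger(y)]dy,\qquad\{\Gamma_g(x),\Gamma_h(x)\}=2\langle g,h\rangle.\tag{7}$$

Thus $\Gamma_g(x)$ is $\|g\|$ times a unitary operator, and its $n$th derivative has norm $\|g^{(n)}\|$. This makes our estimates independent of the number of atoms. Completing squares with the help of fermionic anticommutators is an established technique; see Ref. [12] and the references therein.

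Let $p_\tau$ be the kernel of $e^{\tau\partial_x^2}$. Put $\Gamma_\tau=\Gamma_{p_\tau}$, $k_\tau=\frac12(1-\partial_x^2)p_\tau$, and $U_\tau=k_\tau*u$. Fourier transformation and $\|p_\tau\|^2=(8\pi\tau)^{-1/2}$ give, for arbitrary $u$ and $F$,

$$4\int_0^\infty e^{-2\tau}\|U_\tau\|^2d\tau=\tfrac12\|u\|_{H^1}^2,\qquad4\int_0^\infty e^{-2\tau}\|\Gamma_\tau F\|^2d\tau=\|F\|^2.\tag{8}$$

We claim that

$$Q_0=q_\uparrow+q_\downarrow,\qquad q_\uparrow=4\int_0^\infty e^{-2\tau}\|R_\tau\|^2d\tau,\qquad R_\tau=U_\tau-\Gamma_\tau F,\tag{9}$$

where $q_\downarrow$ is obtained by interchanging the species. Indeed, in the cross term $-8\,\mathrm{Re}\int e^{-2\tau}\langle F,\Gamma_\tau U_\tau\rangle d\tau$ only the annihilating part of $\Gamma_\tau$ contributes. The integral multiplies $a_kb_{k'}\Psi$ by $4(1+k^2)/(2+k^2+k'^2)$. This factor and its counterpart in $q_\downarrow$ add up to 4. The cross terms thus total $-4\|F\|^2$, and Eq. (8) supplies the remaining terms.

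Next we show that $F$ varies slowly. Both $U_\tau$ and $\Gamma_\tau$ solve the heat equation, so

$$(\partial_\tau-\partial_x^2)R_\tau=2\Gamma_\tau'F'+\Gamma_\tau F''.$$

Take a smooth real $\theta(\tau)$ with compact support in $(0,\infty)$ and set $g=\int\theta p_\tau d\tau$. Integration by parts in $\tau$ yields

$$2\Gamma_g'F'+\Gamma_gF''=-\int(\theta'+\theta\partial_x^2)R_\tau\,d\tau.\tag{10}$$

For fixed $\theta$ the right-hand side has $H^{-2}$ norm $\lesssim\sqrt{q_\uparrow}$.

When $\theta$ concentrates at $\tau$, the ratio $\|g'\|^2/\|g\|^2$ tends to $1/(4\tau)$. We can therefore fix a two-dimensional space of such functions on which this ratio is not constant. Diagonalizing $\|g'\|^2$ in this space gives orthonormal even functions $g_1,g_2$ whose derivatives are orthogonal and have different norms $\kappa_1\ne\kappa_2$.

By Eq. (7) the operators $\Lambda_i=\Gamma_{g_i}\Gamma_{g_i}'$ commute and satisfy $\Lambda_i^2=-\kappa_i^2$. Hence

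$$(\Lambda_1+\Lambda_2)(\Lambda_1-\Lambda_2)=\kappa_2^2-\kappa_1^2\ne0.$$

Multiplication by $\Gamma_{g_i}$ or $\Lambda_i$ is bounded on $H^2$, and by duality on $H^{-2}$. Multiplying Eq. (10) by $\Gamma_{g_i}$ we obtain $\|F''+2\Lambda_iF'\|_{H^{-2}}\lesssim\sqrt{q_\uparrow}$ for $i=1,2$. Subtracting these two expressions and applying $\Lambda_1+\Lambda_2$ gives the same bound for $F'$, and then for $F''$. If $G$ is the part of $F$ with wave numbers $|k|\le1$, it follows that

$$\|G'\|+\|F-G\|\lesssim\sqrt{q_\uparrow}.\tag{11}$$

Finally we compare $u$ with $w=\Gamma_\phi G$. Since $k_\tau*\phi=p_\tau$,

$$k_\tau*w-\Gamma_\tau G=\int k_\tau(s)Z_s\,ds,\qquad Z_s(x)=\Gamma_\phi(x-s)[G(x-s)-G(x)].$$

From $\|\Gamma_\phi(x-s)-\Gamma_\phi(x)\|\le|s|$ and $\|G''\|\le\|G'\|$ we have $\|Z_s+Z_{-s}\|\le3s^2\|G'\|$. The kernel $k_\tau$ is even and $\int s^2|k_\tau|ds\lesssim1+\tau$. Therefore $\|k_\tau*w-\Gamma_\tau G\|\lesssim(1+\tau)\sqrt{q_\uparrow}$. We now write

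$$k_\tau*(u-w)=R_\tau+\Gamma_\tau(F-G)-(k_\tau*w-\Gamma_\tau G)$$

and use Eqs. (8), (9), and (11) to get $\|u-w\|_{H^1}\lesssim\sqrt{q_\uparrow}$. Consequently $v=\Gamma_\phi u=G+\Gamma_\phi(u-w)$ satisfies

$$\|v'\|^2\lesssim q_\uparrow.\tag{12}$$

The operators $\Gamma_\phi$ and $\Gamma_\phi'$ are unitary and act only on the $\downarrow$ atoms. Fix all $\uparrow$ coordinates, with $x_1=x$, and let $|\cdot|$ be the norm in the $\downarrow$ Fock space. Then $|v|^2=N\rho_\uparrow$, which implies $N(\partial_{x_1}\sqrt{\rho_\uparrow})^2\le|v'|^2$. From $u=\Gamma_\phi v$ we also have $Nt_1=|u'|^2\le2|v'|^2+2N\rho_\uparrow$. Thus $K_\uparrow\le3\|v'\|^2\lesssim q_\uparrow$. The same holds for the other species, and Eq. (6) follows.

## IV. Gas of dimers at finite repulsion

We now prove that there is a finite $\gamma_*$ such that, for $\gamma_\uparrow,\gamma_\downarrow\ge\gamma_*$ and for every bosonic state with any $N$ and $M$,

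$$Q[\Psi]\ge\tfrac12c_0\,(K+C).\tag{13}$$

The idea is to mark the atoms which come very close to an identical atom. The unmarked atoms are impenetrable, and Eq. (6) together with the repulsion pays for the marking.

Let $d_\alpha$ be the distance from atom $\alpha$ to the nearest atom of its own species, with $d_\alpha=\infty$ if there is none. Choose

$$\eta=c_0/10,\qquad\ell=\eta e^{-\pi/(2\eta)},\qquad\vartheta_\alpha=\eta\left(\ln\frac{\eta}{d_\alpha+\ell}\right)_+.$$

Then $\vartheta_\alpha=\pi/2$ at $d_\alpha=0$, $\vartheta_\alpha=0$ for $d_\alpha\ge\eta$, and $|\nabla\vartheta_\alpha|^2\le2\eta^2/(d_\alpha+\ell)^2$.

In $\Psi_S$ we call the atoms of $S$ marked. At fixed marked coordinates, $\Psi_S$ is a bosonic state of the other atoms which vanishes at their intraspecies contacts, so Eq. (6) applies to it. For a marked atom, the kinetic energy is at least $c_0$ times its term in $K$, because $c_0\le1/4$. We integrate over the marked coordinates and sum over $S$. Subadditivity and Eq. (5) give

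$$Q_0[\Psi]\ge c_0K-\eta^2I-2D,\qquad I=\Big\langle\sum_\alpha(d_\alpha+\ell)^{-2}\Big\rangle.\tag{14}$$

Here $D$ is the part of $\langle\sum_{i,j}\delta(x_i-y_j)\rangle$ in which a third atom lies within $\eta$ of the contact. It covers every attractive contact that involves a marked atom.

To bound $D$, consider a contact $x_i=y_j$ whose nearest third atom is an $\uparrow$ atom at $x_k$. The other case is symmetric. Freeze all coordinates except $x_i$, and let $J$ be the interval between $y_j$ and $x_k$. It is shorter than $\eta$, so

$$|\Psi|^2_{x_i=y_j}\le2|\Psi|^2_{x_i=x_k}+2\eta\int_J|\partial_{x_i}\Psi|^2dx_i.$$

As $j$ varies, the intervals $J$ are disjoint and each $k$ occurs at most twice. Moreover, $d_i<\eta$ on $J$. By Eq. (4), the integral of $\sum_\alpha|\partial_\alpha\Psi|^2$, with each term restricted to $d_\alpha<\eta$, is at most $K$ plus twice the mean number of atoms with $d_\alpha<\eta$. This number is at most $4\eta^2I$. We obtain

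$$D\le4C+2\eta(K+8\eta^2I).\tag{15}$$

To bound $I$ we use the Hardy inequality

$$\int_0^L\frac{f^2\,ds}{(s+\ell)^2}\le4\int_0^Lf'^2ds+\frac{2f(0)^2}{\ell},$$

which follows from one integration by parts and $2ff'/(s+\ell)\le f^2/[2(s+\ell)^2]+2f'^2$. We apply it to $\sqrt{\rho_\sigma}$ as a function of one coordinate. The intervals run from each identical atom halfway to the next one, or to infinity. This gives

$$I\le4K+4C/\ell.\tag{16}$$

Since $\eta\le1/40$, Eqs. (14)–(16) combine into

$$Q\ge(c_0-4\eta-8\eta^2)K+\left(\min_\sigma\gamma_\sigma-8-8\eta^2/\ell\right)C.$$

This proves Eq. (13) with $\gamma_*=9+8\eta^2/\ell$. In particular, for $\gamma_\uparrow,\gamma_\downarrow\ge\gamma_*$ we have $E(N,N)=-N$ exactly, for every $N$.

Let $\mathcal G$ be the set of points $(\gamma_\uparrow,\gamma_\downarrow)$ at which all $B_N$ vanish. By Eq. (3) it is an intersection of closed half-planes. It is thus closed and convex, and increasing either coupling never leads out of it. Equation (13) shows that it contains a full quadrant. Outside $\mathcal G$ one has $\beta>0$, so its boundary is the many-body counterpart of the zero-crossing curve.

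Every interior point of $\mathcal G$ is a convex combination of $(\gamma_*,\gamma_*)$, with positive weight, and another point of $\mathcal G$. For balanced states Eq. (13) therefore holds there with a smaller positive constant. Furthermore, $K_\uparrow+C_\uparrow$ is at least the energy of the function $\sqrt{\rho_\uparrow}$ for the Lieb-Liniger Hamiltonian $-\nabla^2+\sum_{i\ne k}\delta(x_i-x_k)$. Throughout the interior of $\mathcal G$, the thermodynamic energy per dimer at dimer density $n$ thus obeys

$$e(n)\ge-1+c(\gamma_\uparrow,\gamma_\downarrow)\,e_{\rm LL}(n),\qquad c>0.\tag{17}$$

The Lieb-Liniger energy per particle $e_{\rm LL}(n)$ is positive for all $n>0$ and behaves as $\pi^2n^2/3$ at small $n$ [13]. Any nonzero density costs energy, and the mixture is a gas.

## V. Tetramer binding

We next bound $\mathcal G$ from the other side by constructing four-body states with $Q<0$. Order the four atoms along the line and denote the three gaps by $s/2$, $\zeta/2$, and $t/2$. In each of the six spin orderings write $\Psi=e^{-(s+t)/2}h(s,\zeta,t)$. In this section $\langle\cdot\rangle$ is the average over $s,t>0$ with weight $e^{-s-t}$, so that $\langle s^jt^l\rangle=j!\,l!$.

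After removing the center of mass and integrating by parts, we find that each ordering contributes to $4Q$ the amount

$$2\int_0^\infty\left\langle h_s^2+h_\zeta^2+h_t^2-h_\zeta(h_s+h_t)\right\rangle d\zeta+(\lambda-1)\langle h^2\rangle_{\zeta=0}.\tag{18}$$

Subscripts on $h$ denote derivatives. We have $\lambda=\gamma_\sigma$ if both middle atoms are of species $\sigma$, and $\lambda=-1$ otherwise. The ordering $\uparrow\uparrow\downarrow\downarrow$ has the additional term

$$\int_0^\infty\left[(1+\gamma_\uparrow)\langle h(0,\zeta,t)^2\rangle+(1+\gamma_\downarrow)\langle h(s,\zeta,0)^2\rangle\right]d\zeta,$$

and its mirror image has the mirrored term.

We take a reflection-symmetric state built from polynomials $P(s,t)$ and $P_\sigma(s,t)=P_\sigma(t,s)$:

- In $\uparrow\downarrow\uparrow\downarrow$ we set $h=h_\infty+e^{-\kappa\zeta}(P-h_\infty)$.
- In the ordering with two $\sigma$ atoms in the middle we use the same form with $P_\sigma$.
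- In $\uparrow\uparrow\downarrow\downarrow$ we set $h=e^{-\zeta}P$.

The state is continuous if $P_\uparrow(0,t)=P(0,t)$ and $P_\downarrow(s,0)=P(s,0)$. A common factor $e^{-\epsilon\zeta}$ makes it normalizable, and as $\epsilon\to0$

$$\begin{aligned}4Q\to{}&2\mathcal J_\kappa[P-h_\infty]+2\mathcal J_1[P]-8\langle P^2\rangle+\sum_\sigma\left\{\mathcal J_\kappa[P_\sigma-h_\infty]+(\gamma_\sigma-1)\langle P_\sigma^2\rangle\right\}\\&+(1+\gamma_\uparrow)\langle P(0,t)^2\rangle+(1+\gamma_\downarrow)\langle P(s,0)^2\rangle,\end{aligned}\tag{19}$$

where $\mathcal J_\kappa[f]=\kappa\langle f^2\rangle+\kappa^{-1}\langle f_s^2+f_t^2\rangle+\langle f(f_s+f_t)\rangle$. The table evaluates Eq. (19) for two states.

| | State 1 | State 2 |
|---|---|---|
| $P$ | $3+2s+2t+st$ | $8s+st$ |
| $P_\uparrow$ | $3+2s+2t-st$ | $0$ |
| $P_\downarrow$ | $3+2s+2t-st$ | $8s+8t-4st$ |
| $h_\infty,\ \kappa$ | $9,\ 1$ | $12,\ 3/4$ |
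| $\mathcal J_\kappa[P-h_\infty],\ \mathcal J_1[P]$ | $40,\ 157$ | $161,\ 348$ |
| $\mathcal J_\kappa[P_\uparrow-h_\infty],\ \mathcal J_\kappa[P_\downarrow-h_\infty]$ | $8,\ 8$ | $108,\ 268/3$ |
| $\langle P^2\rangle,\ \langle P_\uparrow^2\rangle,\ \langle P_\downarrow^2\rangle$ | $83,\ 39,\ 39$ | $164,\ 0,\ 192$ |
| $\langle P(0,t)^2\rangle,\ \langle P(s,0)^2\rangle$ | $29,\ 29$ | $0,\ 128$ |
| $4Q$ | $68(\gamma_\uparrow+\gamma_\downarrow)-274$ | $320\gamma_\downarrow-482/3$ |

Hence $B_2>0$ whenever

$$\tfrac12(\gamma_\uparrow+\gamma_\downarrow)<\tfrac{137}{68}\approx2.015\qquad\text{or}\qquad\min_\sigma\gamma_\sigma<\tfrac{241}{480}\approx0.502.\tag{20}$$

For comparison, the numerical zero crossing lies at approximately $2.2$ on the diagonal [5,6] and has the asymptote $0.575(3)$ [5].

## VI. Self-bound liquid

We now take $\gamma_\uparrow=\gamma_\downarrow=\gamma$. By Secs. IV and V, the diagonal meets $\mathcal G$ in a half-line $\gamma\ge\gamma_c$, with $137/68\le\gamma_c\le\gamma_*$. In this section we prove that the mixture is a liquid in the entire interval $1<\gamma<\gamma_c$.

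We first check that it does not collapse, i.e., that $\beta<\infty$. For $\gamma>1$ choose an integer $\nu$ such that $\gamma[j(j-1)+l(l-1)]>2jl$ whenever $j+l=\nu$. Call a window any run of $\nu$ consecutive atoms, or a shorter run at either end of the system. Each atom lies in $\nu$ windows and each neighboring pair in $\nu-1$. The energy is thus a sum over windows of $T/\nu+V/(\nu-1)$, where $T$ and $V$ are the kinetic and interaction energies within the window.

With the other atoms frozen, each term is a few-body form in an interval of length $L$ with Neumann boundary conditions. For small $L$, split the wave function into a constant and an orthogonal remainder. By the choice of $\nu$, the constant has $V>0$, equal to at least a fixed fraction of the sum of its contact terms. The contact terms of the remainder are $O(L)T$, by the trace and Poincaré inequalities. The Cauchy-Schwarz inequality then gives $V\ge-O(L)T$, so the form is nonnegative for $L$ below some $L_0$. For $L\ge L_0$, including $L=\infty$, the trace inequality bounds it below uniformly. Hence $H\ge-\mathrm{const}\times(N+M)$.

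The central step is the inequality

$$B_{2N-1}\ge2B_N,\tag{21}$$

which we prove by joining two clusters so that they share one dimer.

It suffices to consider positive wave functions $\sqrt\Pi$ in the sector $x_1<\dots<x_N$, $y_1<\dots<y_N$. Here $\Pi$ is translation invariant and normalized after removal of the center of mass. The energy is

$$\mathcal E[\Pi]=\frac18\int\Pi\,|\nabla\ln\Pi|^2+\gamma\sum_i\left(\int_{x_i=x_{i+1}}\Pi+\int_{y_i=y_{i+1}}\Pi\right)-2\sum_{i,j}\int\Pi\,\delta(x_i-y_j).\tag{22}$$

Its infimum can be approached with smooth positive densities that have Gaussian tails. Since $\mathcal E$ is convex, we may also take $\Pi$ invariant under spatial reflection and under interchange of the species. Then $x_N-y_N$ and $x_1-y_1$ have the same probability density $f(r)$.

Let $\Pi_L(\cdot|z)$ be the conditional density of the other atoms given the last pair, $z=(x_N,y_N)$. Let $\Pi_R(\cdot|z)$ be the conditional density given the first pair, $z=(x_1,y_1)$. Both $f\Pi_L$ and $f\Pi_R$ are copies of $\Pi$. The product

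$$\tilde\Pi=f\,\Pi_L\,\Pi_R$$

is a normalized density for $2N-1$ pairs in the ordered sector, with $z$ as the middle pair. Its first $N$ pairs and its last $N$ pairs are each distributed according to $\Pi$.

The interaction energy of $\tilde\Pi$ is that of two copies of $\Pi$, with two changes. The attraction $-2f(0)$ within the shared pair appears only once. There are also new attractive contacts between the left and right groups, which can only lower the energy.

The kinetic energy of the unshared atoms is unchanged. For the shared pair put $\mathbf a=\nabla_z\ln f$ and $\mathbf b_{L,R}=\nabla_z\ln\Pi_{L,R}$, and use

$$|\mathbf a+\mathbf b_L+\mathbf b_R|^2=|\mathbf a+\mathbf b_L|^2+|\mathbf a+\mathbf b_R|^2-|\mathbf a|^2+2\,\mathbf b_L\cdot\mathbf b_R.$$

At fixed $z$ the two groups are independent, so the mean of $\mathbf b_L\cdot\mathbf b_R$ is $(\int\nabla_z\Pi_L)\cdot(\int\nabla_z\Pi_R)$. Increasing either component of $z$ enlarges the domain of $\Pi_L$, whose integral stays equal to one. Both components of $\int\nabla_z\Pi_L$ are therefore nonpositive. The domain of $\Pi_R$ shrinks, so both components of $\int\nabla_z\Pi_R$ are nonnegative. The mean of the last term is thus nonpositive, and

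$$\mathcal E[\tilde\Pi]\le2\mathcal E[\Pi]-\left[\int(\partial_r\sqrt f)^2dr-2f(0)\right]\le2\mathcal E[\Pi]+1.$$

The last step is the variational principle for a single dimer. This proves Eq. (21).

Each application of Eq. (21) doubles $N-1$ and at least doubles the binding energy. Iterating it, we obtain

$$\beta\ge\frac{B_N}{N-1}\qquad\text{for every }N\ge2.\tag{23}$$

If $\beta>0$, no finite cluster attains the thermodynamic binding energy per dimer. Equivalently, $E(N,N)\ge-(1+\beta)N+\beta$, so every droplet has a surface energy of at least $\beta$.

For imbalanced clusters we use Lieb's spin-reflection argument [14]. Write a real normalized state in Schmidt form, $\Psi=\sum_n\lambda_nf_n(X)g_n(Y)$, and consider the balanced states $\sum_n\lambda_nf_n(X)f_n(Y)$ and $\sum_n\lambda_ng_n(X)g_n(Y)$. The single-species energy of $\Psi$ is the mean of theirs. Its interspecies energy is

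$$-2\int dx\sum_{n,n'}\lambda_n\lambda_{n'}\langle f_n|\hat n(x)|f_{n'}\rangle\langle g_n|\hat n(x)|g_{n'}\rangle,$$

where $\hat n$ is the density operator. By $2ab\le a^2+b^2$, this is at least the mean of their interspecies energies. Hence $E(N,M)\ge\frac12[E(N,N)+E(M,M)]$, and for any nonempty cluster

$$E(N,M)+\tfrac12(1+\beta)(N+M)\ge\tfrac12\beta.\tag{24}$$

We can now show that the atoms stay together. Take a normalized state with $M=N$ and energy $-(1+\beta)N+\Delta$. To each gap between neighboring atoms assign an angle that rises linearly from $0$ to $\pi/2$ as the gap grows from $R/2$ to $R$, and is constant otherwise.

On the support of $\Psi_S$ the atoms form $|S|+1$ separated groups, each of which obeys Eq. (24). By Eq. (5), the localization costs an energy of at most $2\pi^2N/R^2$. Every gap longer than $R$ belongs to $S$, so the mean number $\mathcal N(R)$ of such gaps satisfies

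$$\frac{\mathcal N(R)}{2N}\le\frac{2\pi^2}{\beta R^2}+\frac{\Delta}{\beta N}.\tag{25}$$

For states within $o(N)$ of the ground-state energy, the last term vanishes as $N\to\infty$. Any limiting distribution of gaps then has no weight at infinity, and its mean is at most $2\pi\sqrt{2/\beta}$. The mixture thus keeps a nonzero local density without confinement, which is what we mean by a self-bound liquid. In a gas of finite clusters a fixed fraction of the gaps would diverge.

## VII. Discussion and outlook

We have shown that the symmetric balanced mixture is a self-bound liquid for $1<\gamma<\gamma_c$ and a gas of dimers for $\gamma>\gamma_c$, where $2<\gamma_c<\infty$. The liquid therefore fills the whole interval between the collapse point and the zero crossing, whose two ends were described in Refs. [2] and [5]. By Eq. (23), its binding energy per dimer is at least the entire binding energy of the tetramer. Equation (21) also limits the three-dimer repulsion: Ref. [6] found $B_3<4B_2$ near the zero crossing, and we see that $B_3$ cannot fall below $2B_2$.

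Equation (13) and State 2 of Sec. V remain valid at $\gamma_\uparrow=\infty$. The equal-mass Bose-Fermi mixture therefore also has a finite many-body binding threshold, located at $g_{\rm BB}/|g_{\rm FB}|\ge241/480$.

We have not evaluated $c_0$, and the resulting $\gamma_*$ is far above the Monte Carlo estimate of $\gamma_c$. The numerical results [5–7] remain the best guide to the position of the transition. They suggest that $\gamma_c$ coincides with the four-body zero crossing, which we have not proved. Our proof of Eq. (21) also needs equal intraspecies couplings, because otherwise the two end dimers of a cluster may have different distributions. Off the diagonal we show only that the gas of dimers loses to a state of lower energy outside $\mathcal G$.

Finally, population balance is essential for the absence of binding. The following argument is leading-order perturbation theory and, unlike the results above, is not a proof.

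At $\gamma_\uparrow=\infty$ the $\uparrow\uparrow\downarrow$ problem has a bounded solution at the atom-dimer threshold. In terms of the two gaps $r_1$ and $r_2$, it equals $e^{-r_1}+e^{-r_2}-2e^{-r_1-r_2}$ in the ordering $\uparrow\downarrow\uparrow$ and $e^{-r_1}(1-e^{-r_2})$ in the ordering $\downarrow\uparrow\uparrow$. Its derivative with respect to the $\uparrow\uparrow$ distance at contact is $e^{-r_1}$. Including the mirror ordering, a large finite repulsion produces the atom-dimer coupling

$$g_{\rm ad}\simeq-\frac{2}{\gamma_\uparrow}\int_0^\infty e^{-2r_1}dr_1=-\frac1{\gamma_\uparrow}.$$

For large $\gamma_\uparrow$ and $\gamma_\downarrow$, and at distances of order $\gamma_\uparrow$, the dimers then act as fermions of mass 2 attracted to an atom of mass 1. One light atom binds two, three, and four such fermions above the mass ratios $1$, $1.76$, and $4.2$, respectively [15,16]. We therefore expect an excess atom to bind up to three dimers, with energies proportional to $\gamma_\uparrow^{-2}$. The pentamer conjectured in Ref. [5] should thus survive arbitrarily deep in the gas region, together with a heptamer.

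## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[3] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[4] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[5] A. Pricoupenko and D. S. Petrov, Phys. Rev. A **97**, 063616 (2018), arXiv:1802.02113.

[6] G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, and D. S. Petrov, Phys. Rev. A **97**, 061605(R) (2018), arXiv:1803.08603.

[7] L. Parisi, G. E. Astrakharchik, and S. Giorgini, Phys. Rev. Lett. **122**, 105302 (2019), arXiv:1810.07950.

[8] I. Morera, G. E. Astrakharchik, A. Polls, and B. Juliá-Díaz, arXiv:2007.01786; I. Morera, B. Juliá-Díaz, and M. Valiente, arXiv:2103.16499; W. Tang, B. Tuybens, and J. Haegeman, arXiv:2512.24998.

[9] K. T. Law and D. E. Feldman, Phys. Rev. Lett. **101**, 096401 (2008), arXiv:0712.1251.

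[10] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[11] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[12] E. L. Giacomelli, C. Hainzl, P. T. Nam, and R. Seiringer, arXiv:2505.22340.

[13] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[14] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[15] O. I. Kartavtsev, A. V. Malykh, and S. A. Sofianos, JETP **108**, 365 (2009).

[16] A. Tononi, J. Givois, and D. S. Petrov, arXiv:2205.01018.
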